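\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\MMS}{\textsf{MMS}}
\newcommand{\OPT}{\textsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\title{Randomized Online \MMS\ Assignment of Indivisible Chores\\ Is Asymptotically Equivalent to Deterministic Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study randomized online assignment of indivisible chores to $n$ agents with arbitrary additive costs. Deterministic algorithms cannot guarantee better than $n$ times the \MMS\ value. We prove that the optimal \emph{randomized} ratio against an oblivious adversary equals the optimal \emph{deterministic} ratio of online makespan minimization on identical machines, up to $o(1)$ in the ratio and $o(n)$ in the numbers of machines. It follows that no randomized algorithm has expected ratio below $1.852-o(1)$, and that ratio $1.9201$ is attainable with high probability if shares are computed with $n-o(n)$ bundles. With exactly $n$ bundles, we prove that no constant below $2$ is attainable with high probability, which is tight.
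\end{abstract}

\section{Introduction}

Fair division asks how to share items among agents who value them differently. When the items are indivisible chores, a standard benchmark is the maximin share (\MMS) of Budish~\cite{budish}. An agent splits the chores into $k$ bundles so that her costliest bundle is as cheap as possible, and the cost of that bundle is her share $\MMS^k$. For $n$ agents, the usual \MMS\ has $k=n$. Smaller values of $k$ give its ordinal relaxations~\cite{hosseini}.

In the online problem, each chore must be assigned irrevocably when it arrives. If all agents have the same costs, this is Graham's problem of online makespan minimization~\cite{graham}. For large $n$, the best deterministic ratio for that problem lies between $1.88$~\cite{rudin} and $1.9201$~\cite{fw}. The best randomized ratio lies between $e/(e-1)\approx1.58$~\cite{cvw,sgall} and $1.916$~\cite{albers-rand}. This leads to our question: \textit{how much harder does online assignment become when the agents disagree about the costs?}

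For deterministic algorithms, it becomes as hard as possible. Zhou, Bai and Wu~\cite{zhou} obtained ratio $2-1/n$ when total costs are known in advance. Without that knowledge, Seddighin and Seddighin~\cite{seddighin} and Song, Tao, Wang and Zhang~\cite{song} proved that the trivial ratio $n$ is optimal. Randomization does not help against an adaptive adversary~\cite{neoh}. Constant ratios are known for restricted costs~\cite{song} and with reassignments~\cite{huang}. Against an oblivious adversary, uniformly random assignment has ratio $O(\log n/\log\log n)$ by the usual balls-in-bins estimate, and the lower bound $e/(e-1)$ is inherited from scheduling. For goods in this model, see~\cite{cohen}.

In this work, we show that disagreement costs exactly what randomization gains. Let $R(n,k)$ be the best expected ratio to $\MMS^k$ of a randomized algorithm for $n$ agents with arbitrary costs. Let $D(n,k)$ be the best ratio of a deterministic scheduler with $n$ identical machines to the optimum on $k$ machines. For every small $\delta>0$, all large $n$, and all $\delta n\le k\le n$, we prove
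\begin{equation}\label{eq:main}
D\big(\lceil(1+\delta)n\rceil,\lfloor(1-\delta)k\rfloor\big)-\delta
\;\le\; R(n,k)\;\le\;
D\big(\lfloor(1-\delta)n\rfloor,\lceil(1+\delta)k\rceil\big)+\delta .
\end{equation}
There is no restriction on the number of chores or on their costs. The upper bound (Theorem~\ref{thm:upper}) turns any deterministic scheduler into a fair division algorithm. The lower bound (Theorem~\ref{thm:lower}) extracts a deterministic scheduler from randomized fair division algorithms. We also obtain the following explicit bounds.
\begin{itemize}
\item Every randomized algorithm has expected ratio at least $1.852-o(1)$ for the usual \MMS, and even for $\MMS^k$ with $k\ge0.9996n$ (Theorem~\ref{thm:1852}).
\item For every fixed $\theta<1$, all agents can be given at most $1.9201$ times their share $\MMS^{\lfloor\theta n\rfloor}$ with probability $1-e^{-\Omega(n)}$ (Corollary~\ref{cor:upper}).
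\item This fails at $\theta=1$. For the usual \MMS, the threshold for high-probability guarantees is exactly $2$ (Theorem~\ref{thm:two}).
\end{itemize}
We do not determine the numerical value of $D$. In particular, the optimal \emph{expected} ratio at $k=n$ remains between $1.852-o(1)$ and $2+o(1)$.

Several ingredients come from earlier work. Rounding and grouping jobs is standard in approximation schemes~\cite{hs}. Preserving exact marginals and proving that the total demand concentrates is the approach of online edge coloring~\cite{cpw,bsvw}. Our concentration argument uses an analogue of an inequality of Carlen, Lieb and Loss~\cite{cll}. Erasing an agent's past by scaling up her costs is the device of~\cite{seddighin,song}, and the job sequence in Section~\ref{sec:1852} is a slight modification of one due to Albers~\cite{albers}.

\section{Preliminaries}

There are $n$ agents $a_1,\dots,a_n$ and chores $b_1,\dots,b_m$. Agent $a_i$ has a nonnegative additive cost function $V_i$. For a sequence $\sigma$ of job sizes, $\OPT_k(\sigma)$ denotes the minimum makespan on $k$ identical machines. Thus
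\[
\MMS_i^k=\OPT_k\big(V_i(b_1),\dots,V_i(b_m)\big).
\]
The \emph{ratio} of an assignment $S_1,\dots,S_n$ is $\max_i V_i(S_i)/\MMS_i^k$, where $0/0=0$.

An online algorithm knows only $n$ and $k$ at the start. When $b_t$ arrives, it learns $V_i(b_t)$ for every $i$ and assigns the chore. The adversary is \emph{oblivious}: it knows the algorithm, but fixes the input independently of the algorithm's random choices. We let $R(n,k)$ be the infimum of all $\rho$ such that some randomized algorithm has expected ratio at most $\rho$ on every input. The maximum over agents is taken inside the expectation.

We let $D(n,k)$ be the infimum of all $\rho$ such that some deterministic online scheduler with $n$ machines has makespan at most $\rho\,\OPT_k(\sigma)$ on every sequence $\sigma$ of positive sizes. It is nonincreasing in $n$ and nondecreasing in $k$. Placing each job on a least loaded machine gives makespan at most the average load plus the largest size~\cite{graham}, so
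\begin{equation}\label{eq:graham}
D(n,k)\le1+k/n.
\end{equation}

\paragraph{Containers.}
Both directions of~\eqref{eq:main} use the following online procedure. It has parameters $0<\eps\le1/10$ and positive integers $k,L$, and it packs jobs of positive size into \emph{containers}. Put $g=1+\eps$. When a job arrives, let $T$ be the total size and $X$ the largest size so far, including that job. The current \emph{scale} $\lambda$ is the least integer power of $g$ that is at least $\max\{X,T/k\}$. If $\mu$ is the optimal makespan of these jobs on $k$ machines, then
\begin{equation}\label{eq:scale}
\lambda/g\le\mu\le2\lambda .
\end{equation}
The job, of size $c$, belongs to one of the following classes.
\begin{itemize}
\item If $c>\eps^2\lambda$, its class is $(\text{large},p)$, where $p$ is the least power of $g$ with $p\ge c$. A container of this class has size $p$ and is closed when it receives one job.
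\item Otherwise, its class is $(\text{small},\lambda)$. A container of this class has size $\eps\lambda$ and is closed when it is more than a $1-\eps$ fraction full.
\end{itemize}
If the class has fewer than $L$ open containers, we first create a \emph{batch} of $L$ new ones. The job is then put into any open container of its class.

Each job therefore has at least $L$ containers to choose from. It fits in all of them, and all have size at least $\eps^2\lambda$. No class ever has more than $2L$ open containers, and every closed container is at least a $1-\eps$ fraction full. The \emph{batch sequence} has one entry per batch, equal to the size of one of its containers.

\begin{lemma}\label{lem:containers}
There is an integer $C=C(\eps)$ such that, for every integer $K\ge k/L+C$, the batch sequence $\sigma$ satisfies $\OPT_K(\sigma)\le(1+3\eps)\mu$ after every job.
\end{lemma}
\begin{proof}
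Call a class \emph{big} if its container size exceeds $\eps\lambda$, for the current scale $\lambda$. Every big class is large, and there are at most $J=1+\lceil\log_g(1/\eps)\rceil$ of them.

Take an optimal schedule of the jobs on $k$ machines. Keep only the jobs of big classes, and replace each by its container. Every machine now has load at most $g\mu$, and by~\eqref{eq:scale} it holds at most $3/\eps$ containers. Hence there are at most $(1+3/\eps)^J$ configurations. For a configuration used by $x$ machines, take $\lceil x/L\rceil$ machines with that configuration. A big class with $y$ closed containers gets at least $y/L$ places in this way, and it has at most $y/L+2$ batches. So the big entries of $\sigma$ fit on $k/L+(1+3/\eps)^J+2J$ machines with makespan at most $g\mu$.

The container sizes of all classes, summed as two geometric series, total at most $g^2\lambda/\eps\le2\mu/\eps$. Counting closed and open containers separately, the sum of the entries of $\sigma$ is at most
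\[
\frac{T}{(1-\eps)L}+\frac{4\mu}{\eps}\le\Big(\frac kL+\frac4\eps\Big)\frac{\mu}{1-\eps}.
\]
Take $C\ge(1+3/\eps)^J+2J+4/\eps$, and add each remaining entry to a least loaded one of the $K$ machines. That machine then has load at most $\mu/(1-\eps)+\eps\lambda\le(1+3\eps)\mu$.
\end{proof}

\section{Upper Bound from Deterministic Scheduling}

We let every agent simulate a scheduler on her own costs and take responsibility for one random machine. If the simulations were independent, about a $1/e$ fraction of the chores would be left unclaimed. We show that they can be correlated so that almost nothing is left, however long the input is.

\begin{theorem}\label{thm:upper}
Fix $0<\delta\le1/10$. For all large $n$ and all $\delta n\le k\le n$, there is a randomized online algorithm whose ratio on every input is at most
\[
D\big(\lfloor(1-\delta)n\rfloor,\lceil(1+\delta)k\rceil\big)+\delta,
\]
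both in expectation and with probability $1-e^{-\Omega_\delta(n)}$.
\end{theorem}

We start with an inequality for a single random choice.

\begin{lemma}\label{lem:product}
Let $Z_1,\dots,Z_n\in\{0,1\}$ be random variables with $\sum_iZ_i\le1$. For all nonnegative functions $f_i$ we have $\E\prod_if_i(Z_i)\le\prod_i\big(\E f_i(Z_i)^2\big)^{1/2}$.
\end{lemma}
\begin{proof}
By continuity and scaling, assume $f_i(0)=1$. Write $x_i=f_i(1)$ and $r_i=\E Z_i$, and discard indices with $r_i=0$. The claim becomes
\[
\Big(1+\sum_ir_i(x_i-1)\Big)^2\le\prod_i\big(1+r_i(x_i^2-1)\big).
\]
Replace two pairs $(r,x)$ and $(s,y)$ by $(r+s,z)$, where $z=(rx+sy)/(r+s)$. The left side is unchanged. The right side does not increase, since $r+s\le1$ gives
\begin{align*}
&\big(1+r(x^2-1)\big)\big(1+s(y^2-1)\big)-\big(1+(r+s)(z^2-1)\big)\\
&\qquad=rs\Big(\frac{(x-y)^2}{r+s}+(x^2-1)(y^2-1)\Big)\ge rs(xy-1)^2\ge0.
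\end{align*}
Repeating this leaves one pair, for which the claim is Jensen's inequality.
\end{proof}

Fix the input. A \emph{private process} for $a_i$ is a sequence of finite-valued random histories $H_{i,0},H_{i,1},\dots$, each extending the previous one. Its transition law at step $t$ depends on the input only through the first $t$ chores. The history $H_{i,t}$ records whether $a_i$ \emph{claims} $b_t$. Let $q_{i,t}$ be the probability that she does so, given $H_{i,t-1}$.

\begin{lemma}\label{lem:coupling}
Suppose that $q_{i,t}\le q$ always, and that $\sum_i\E q_{i,t}\ge1/(1-\delta)$ for every $t$. Then the private processes can be run jointly online so that each keeps its own law, and each chore is unclaimed with probability at most $e^{-\delta^2/(4q)}$.
\end{lemma}
\begin{proof}
Draw the initial histories independently. At step $t$, put $Q_t=\sum_iq_{i,t}$ and $r_i=q_{i,t}/\max\{1,Q_t\}$. Select at most one agent, choosing $a_i$ with probability $r_i$. The selected agent claims $b_t$. Every other agent $a_i$ claims it independently with probability $(q_{i,t}-r_i)/(1-r_i)$. Each agent then independently draws her new history from her transition law, conditioned on whether she claimed the chore.

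Given the entire past, $a_i$ claims $b_t$ with probability $q_{i,t}$, so her process has the correct law. The chore is claimed whenever $Q_t\ge1$. It remains to bound $\Pr[Q_t<1]$.

Consider any step $s$, and let $Z_i$ indicate that $a_i$ is selected at that step. Given the past and these indicators, the new histories are independent, and the law of $H_{i,s}$ depends on the indicators only through $Z_i$. Lemma~\ref{lem:product} and the conditional Jensen inequality give, for all nonnegative functions $h_i$,
\begin{equation}\label{eq:step}
\E\Big[\prod_i\sqrt{h_i(H_{i,s})}\;\Big|\;\text{past}\Big]\le\prod_i\sqrt{\E[h_i(H_{i,s})\mid H_{i,s-1}]}.
\end{equation}
Fix $t$, and let $F_i=e^{-\delta q_{i,t}/q}$. By~\eqref{eq:step}, the products $\prod_i\sqrt{\E[F_i\mid H_{i,s}]}$ for $s=0,\dots,t-1$ form a supermartingale. Since the initial histories are independent, we get
\[
\E e^{-\delta Q_t/(2q)}\le\prod_i\sqrt{\E F_i}\le\exp\Big(-\frac{\delta}{2q}\cdot\frac{1-\delta/2}{1-\delta}\Big).
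\]
The last step uses $e^{-x}\le1-(1-\delta/2)x$ for $0\le x\le\delta$. As $(1-\delta/2)/(1-\delta)\ge1+\delta/2$, Markov's inequality gives $\Pr[Q_t<1]\le e^{-\delta^2/(4q)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A chore that costs nothing to some agent is given to her and then ignored. Ignoring chores cannot increase any share, so we may assume that all costs are positive.

Let $n'=\lfloor(1-\delta)n\rfloor$ and $k'=\lceil(1+\delta)k\rceil$. Fix a deterministic scheduler with $n'$ machines and ratio $\rho=D(n',k')+\delta/4$ against $\OPT_{k'}$. By~\eqref{eq:graham}, $\rho\le3$. Set
\[
\eps=\delta/36,\qquad L=\lfloor\delta k/(C+1)\rfloor,\qquad K=\lceil k/L\rceil+C,
\]
with $C=C(\eps)$. Then $L=\Omega_\delta(n)$ and $LK\le k'$.

The private process of $a_i$ starts by choosing one of the $n'$ machines uniformly as her own. She runs the container procedure on her costs, and passes each new container to her copy of the scheduler as a job. She puts each chore into a uniformly random open container of its class. She claims the chore if that container is on her own machine.

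Her containers are $L$ copies of her batch sequence $\sigma$, so their optimum on $k'$ machines is at most $\OPT_K(\sigma)$. By Lemma~\ref{lem:containers}, every simulated machine has load at most $\rho(1+3\eps)\mu$ at all times. In particular, the chores she claims cost her at most
\begin{equation}\label{eq:claimed}
\rho(1+3\eps)\,\MMS_i^k\le\big(D(n',k')+\delta/2\big)\,\MMS_i^k .
\end{equation}
By~\eqref{eq:scale}, each load is also at most $12\lambda$. A machine therefore holds at most $12/\eps^2$ containers of the arriving chore's class, and $q_{i,t}\le12/(\eps^2L)$. In the law of her process, her own machine is independent of the simulation. Hence $\E q_{i,t}=1/n'$ and $\sum_i\E q_{i,t}\ge1/(1-\delta)$.

Run the processes as in Lemma~\ref{lem:coupling}. Give each chore to an agent who claims it, or to $a_1$ if nobody does. These assignments do not affect the private processes. Each chore is unclaimed with probability $e^{-\Omega_\delta(n)}$, and all chores together cost $a_1$ at most $k\,\MMS_1^k$. So the unclaimed chores have expected cost at most $ke^{-\Omega_\delta(n)}\MMS_1^k$ for her. With~\eqref{eq:claimed}, this proves the bound in expectation. Markov's inequality gives the probability bound.
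\end{proof}

\begin{corollary}\label{cor:upper}
For every fixed $0<\theta<1$, ratio $1.9201$ to $\MMS^{\lfloor\theta n\rfloor}$ is attainable for large $n$, in expectation and with probability $1-e^{-\Omega(n)}$. For the usual \MMS, the same holds with any fixed ratio above $2$.
\end{corollary}
\begin{proof}
Fleischer and Wahl~\cite{fw} proved that $\limsup_nD(n,n)\le1+\sqrt{(1+\ln2)/2}<1.9201$. For $k=\lfloor\theta n\rfloor$ and small $\delta$ we have $k'\le n'$, so $D(n',k')\le D(n',n')$ in Theorem~\ref{thm:upper}. For $k=n$, use~\eqref{eq:graham} instead.
\end{proof}

\section{Matching Lower Bound for Randomized Algorithms}

Instances with identical costs show only that our problem is as hard as \emph{randomized} scheduling. We use differing costs to show that it is as hard as deterministic scheduling. The adversary runs many scheduling instances in succession. After each one it freezes the shares of a few random agents, so that an overload in any instance can survive until the end.

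\begin{theorem}\label{thm:lower}
Fix $0<\delta\le1/10$. For all large $n$ and all $\delta n\le k\le n$,
\[
R(n,k)\ge D\big(\lceil(1+\delta)n\rceil,\lfloor(1-\delta)k\rfloor\big)-\delta .
\]
\end{theorem}

The proof passes through a fractional form of scheduling. Fix a positive integer $K$ and reals $w,\rho>0$. For a sequence $\sigma=(p_1,\dots,p_j)$ of positive sizes, call a vector $x\in\mathbb Z_{\ge0}^j$ \emph{admissible} if
\[
x_1p_1+\dots+x_hp_h\le\rho\,\OPT_K(p_1,\dots,p_h)\qquad\text{for every }h\le j.
\]
There are finitely many such vectors. A \emph{consistent family} gives, for every $\sigma$, nonnegative weights $\nu_\sigma(x)$ of total $w$ to the admissible vectors. Summing out the last coordinate must give the weights for $(p_1,\dots,p_{j-1})$. The family \emph{covers} $\sigma$ if $\sum_xx_j\nu_\sigma(x)\ge1$. A \emph{fractional $(w,K,\rho)$-schedule} is a consistent family that covers every nonempty sequence.

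\begin{lemma}\label{lem:freeze}
Suppose that along a sequence of pairs $(n,k)$ we have $n\to\infty$, $k/n\to\theta>0$, and $\limsup R(n,k)<\rho$. Then a fractional $(w,K,\rho)$-schedule exists for every $K$ and every $w>K/\theta$.
\end{lemma}
\begin{proof}
Suppose that none exists. The consistent families form a closed subset of a product of simplices, which is compact, and covering a given sequence is a closed condition. So there is a \emph{finite} set $\mathcal T$ of sequences such that every consistent family fails to cover some member of $\mathcal T$. Let $\ell$ be the largest length in $\mathcal T$. Let $\gamma>0$ be the minimum, over $\sigma\in\mathcal T$, of the last entry of $\sigma$ divided by $\OPT_K(\sigma)$.

Put $L=\lfloor k/K\rfloor$. There are constants $\beta>0$ and $\rho_0<\rho$ such that, for all large pairs in the sequence, $n\le(1-\beta)wL$ and some algorithm has expected ratio at most $\rho_0$ on every input. Fix such an algorithm. Choose $0<\eps\le1/2$ with $(1-\eps)\rho/(1+2\eps)>\rho_0$, and set
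\[
Q=\Big\lceil\frac3{\beta\eps}\Big\rceil,\qquad\tau=\frac{\eps}{Q\ell}.
\]
Finally, choose a constant $0<\phi<1/(2Q)$ so small that, for all large pairs,
\begin{equation}\label{eq:phi}
\rho\Big(\frac{4Q\phi n}{\tau}+\frac2{\phi\gamma}\Big)\le\frac LQ .
\end{equation}
This is possible because $n\le wL$ and $L\to\infty$.

\emph{The input.}
The input consists of $Q$ trials. Initially all agents are \emph{active}. Trial $r$ uses a sequence $\sigma_r=(p_1,\dots,p_j)\in\mathcal T$, specified below, and presents $j$ blocks of $L$ chores. Each chore of block $h$ costs $s_rp_h$ to every active agent. The factor $s_r$ is chosen before $\sigma_r$. It is so large that all earlier chores together cost an active agent at most $\eps s_r\min_{\sigma\in\mathcal T}\OPT_K(\sigma)$. Write $\mu_r=s_r\OPT_K(\sigma_r)$.

After trial $r$, a uniformly random set of $\lceil\phi n\rceil$ active agents becomes \emph{frozen}. Every later chore costs these agents $\tau\mu_r$. For large $n$, at most $2Q\phi n<n$ agents are ever frozen.

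The chores of trial $r$ fit into $LK\le k$ bundles of cost at most $\mu_r$ for an active agent. So her share at the end of the trial is at most $(1+\eps)\mu_r$. If she is then frozen, at most $Q\ell k$ further chores arrive. Spreading them evenly shows that her share stays at most $(1+2\eps)\mu_r$ forever.

Call an active agent \emph{overloaded} in trial $r$ if the chores she receives in that trial cost her more than $\rho\mu_r$. If an overloaded agent is frozen right after the trial, the final ratio exceeds $\rho/(1+2\eps)$. Let $U_r$ be the event that this has not happened in trials $1,\dots,r-1$. It suffices to show that $\Pr[U_{Q+1}]\le\eps$. The expected ratio on our random input then exceeds $\rho_0$, which is a contradiction.

\emph{The choice of $\sigma_r$.}
Condition on the sets frozen so far and on $U_r$. If $U_r$ has probability zero given these sets, choose $\sigma_r$ arbitrarily. Otherwise, consider what the algorithm would do if trial $r$ used an arbitrary sequence $\sigma$. Go through the chores of the trial in order. Call a chore of block $h$ \emph{good} if it goes to an active agent and, together with her earlier good chores in this trial, costs her at most $\rho s_r\OPT_K(p_1,\dots,p_h)$.

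The numbers of good chores that an active agent receives from the blocks form an admissible vector. Let $\nu_\sigma(x)$ be the conditional expected number of active agents with vector $x$, divided by $(1-\beta)L$. The total weight is at most $w$ and does not depend on $\sigma$. Add the missing weight to the zero vector. Since the algorithm is online, this is a consistent family. Let $\sigma_r$ be a member of $\mathcal T$ that it does not cover.

This choice depends only on the algorithm's description and on the frozen sets, so the adversary is oblivious. Let $Z_r$ be the number of chores in the last block of trial $r$ that are not good. The conditional expectation of $Z_r$ exceeds $\beta L$. Averaging over the frozen sets gives
\begin{equation}\label{eq:bad}
\E[Z_r\mathbf 1_{U_r}]\ge\beta L\Pr[U_r].
\end{equation}

\emph{Many agents must be overloaded.}
Let $Y_r$ be the ratio if the input stops after trial $r$. This prefix is itself an input, so $\E Y_r\le\rho$. At that time, a frozen agent has received at most $2Y_r/\tau$ chores since she was frozen. An active agent holds at most $2Y_r/\gamma$ chores of the last block. Every chore counted by $Z_r$ belongs to a frozen or an overloaded agent. Hence, if $B_r$ is the event that at least $1/\phi$ agents are overloaded in trial $r$,
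\[
Z_r\le L\,\mathbf 1_{B_r}+Y_r\Big(\frac{4Q\phi n}{\tau}+\frac2{\phi\gamma}\Big).
\]
With~\eqref{eq:phi} and~\eqref{eq:bad}, this gives $\beta\Pr[U_r]\le\Pr[U_r\cap B_r]+1/Q$.

On $B_r$, the newly frozen set misses all overloaded agents with probability at most $(1-\phi)^{1/\phi}\le1/2$. Therefore $\Pr[U_r\cap B_r]\le2(\Pr[U_r]-\Pr[U_{r+1}])$. Summing over $r$ yields $\beta Q\Pr[U_{Q+1}]\le3$, so $\Pr[U_{Q+1}]\le\eps$.
\end{proof}

Next we round a fractional schedule. The rounding errors do not accumulate, because only boundedly many batches matter at any time.

\begin{lemma}\label{lem:round}
Suppose that a fractional $(w,K,\rho)$-schedule exists with $\rho\le2$, and let $0<\eps\le1/10$. There is an integer $C'=C'(\eps,K)$ such that, whenever $k/L+C(\eps)\le K$,
\[
D\big(\lceil wL\rceil+C',\,k\big)\le\rho',\qquad\text{where }\rho'=\rho\,\frac{1+3\eps}{1-3\eps}.
\]
\end{lemma}
\begin{proof}
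Run the container procedure, putting each job into the oldest open container of its class. It suffices to schedule the containers as they are created. Step $j$ schedules batch $j$. Let $\sigma_j$, $\lambda_j$ and $\mu_j$ be the batch sequence, the scale, and the optimum on $k$ machines at that time.

Call batch $h\le j$ \emph{recent} at step $j$ if $\lambda_h>\eps\lambda_j$. Its container size is then at least $\eps^3\lambda_j$. By Lemma~\ref{lem:containers} and~\eqref{eq:scale}, $\OPT_K(\sigma_j)\le3\lambda_j$. So there are at most $W=\lceil3K/\eps^3\rceil$ recent batches, and the corresponding coordinates of an admissible vector are at most $6/\eps^3$. A \emph{pattern} is the restriction of an admissible vector to the recent batches. There are at most $P=\lceil1+6/\eps^3\rceil^W$ patterns. Let $\nu_j(\pi)$ be the total weight, under $\nu_{\sigma_j}$, of the vectors with pattern $\pi$.

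We maintain the following invariant. After step $j$, exactly $\lceil L\nu_j(\pi)\rceil$ machines are \emph{attached} to each pattern $\pi$. Each of them holds at most $\pi_h$ containers of every recent batch $h$. At step $0$, we attach $\lceil wL\rceil$ machines to the empty pattern.

At step $j$, group the old and the new patterns by their restriction to the batches $h<j$ that are still recent. By consistency, the old and new patterns of a group have the same total weight. Reattach the group's machines to its new patterns, and detach any surplus. The shortage in a group is at most its number of new patterns, so the total shortage is at most $P$. Fill it with unattached machines that hold no container of a recent batch. Since the fractional schedule covers $\sigma_j$,
\[
\sum_\pi\pi_j\lceil L\nu_j(\pi)\rceil\ge L .
\]
We can therefore place the $L$ new containers and keep the invariant.

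We check that $C'=(W+1)P$ extra machines suffice. Let $h$ be the first batch that is recent at step $j$. A machine that is attached or holds a recent container was attached at one of the steps $h-1,\dots,j$. At most $wL+P$ machines were attached at step $h-1$, and each later step brings in at most $P$ more. This accounts for at most $wL+(W+1)P$ machines, including those needed at step $j$.

Finally, we show by induction that the makespan after step $j$ is at most $\rho'\mu_j$. Only attached machines receive containers. The recent containers on such a machine have total size at most $\rho\,\OPT_K(\sigma_j)\le\rho(1+3\eps)\mu_j$. Its other containers, if any, were present after step $h-1$. Their total size is at most
\[
\rho'\mu_{h-1}\le2\rho'\lambda_{h-1}\le2\eps\rho'\lambda_j\le3\eps\rho'\mu_j .
\]
The two bounds add up to $\rho'\mu_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
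Suppose that the inequality fails for pairs $(n,k)$ with $n$ arbitrarily large. By~\eqref{eq:graham}, these pairs have $R(n,k)<2-\delta$. Pass to a subsequence on which $k/n\to\theta\ge\delta$ and $R(n,k)\to r$. Put $\rho=r+\delta/4\le2$, and choose $\eps$ so that $\rho'\le r+\delta/2$ in Lemma~\ref{lem:round}.

Let $K=\lceil C(\eps)/\delta\rceil$ and $w=(1+\delta/2)K/\theta$. By Lemma~\ref{lem:freeze}, a fractional $(w,K,\rho)$-schedule exists. Set $L=\lceil k/K\rceil$ and $k'=\lfloor(1-\delta)k\rfloor$, so that $k'/L+C(\eps)\le K$. Lemma~\ref{lem:round} gives a scheduler with ratio at most $r+\delta/2$ against $\OPT_{k'}$. It uses
\[
\lceil wL\rceil+C'=(1+\delta/2)n+o(n)
\]
machines. For large $n$ in the subsequence, we obtain $D(\lceil(1+\delta)n\rceil,k')\le r+\delta/2<R(n,k)+\delta$, a contradiction.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} prove~\eqref{eq:main}. In the limit they give an identity.

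\begin{corollary}
For all but countably many $\theta\in(0,1)$,
\[
\limsup_{n\to\infty}R(n,\lfloor\theta n\rfloor)=\limsup_{n\to\infty}D(n,\lfloor\theta n\rfloor).
\]
\end{corollary}
\begin{proof}
Call the two sides $r(\theta)$ and $d(\theta)$. If $\theta'<\theta<\theta''$, then~\eqref{eq:main} with $\delta\to0$ and the monotonicity of $D$ give $d(\theta')\le r(\theta)\le d(\theta'')$. The function $d$ is nondecreasing, so it has at most countably many discontinuities.
\end{proof}

\section{Lower Bound of $1.852$ in Expectation}\label{sec:1852}

To apply Theorem~\ref{thm:lower}, we need a scheduling lower bound that survives a few extra machines. The sequence of Albers~\cite{albers} has this property once its last group of jobs is enlarged. We include the verification.

\begin{theorem}\label{thm:1852}
If $0.9996n\le k\le n$, then $R(n,k)\ge1.852-o(1)$.
\end{theorem}
\begin{proof}
Note that $1/0.9996<1+1/2160$. By Theorem~\ref{thm:lower} and the monotonicity of $D$, it suffices to prove $D(k+e,k)\ge1.852$ when $80$ divides $k$ and $0\le e<k/2160$.

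The jobs arrive in the order of the table below, in four rounds. All counts are multiplied by $k/80$. Each row packs all jobs up to that row on $k$ machines with makespan at most $B$. Exponents denote repetition. From the third row on, the jobs of size $10$ are omitted; in each row they fit in the remaining space.

\begin{center}\small
\begin{tabular}{c r r r r p{8.6cm}}
Round&Size&Count&$B$&$F$&Packing\\ \hline
1&10&80&10&20&$80\{10\}$\\ \hline
2&60&80&70&130&$80\{60,10\}$\\ \hline
3&282&76&342&634&$76\{282,60\}$, $4\{60\}$\\
&400&4&402&752&$4\{400\}$, $4\{282,60^2\}$, $72\{282,60\}$\\ \hline
4&500&40&682&1352&$40\{500,60^2\}$, $4\{400,282\}$, $36\{282^2\}$\\
&600&20&782&1452&$20\{600,60^3\}$, $40\{500,282\}$, $4\{400,282,60\}$, $16\{282^2,60\}$\\
&718&6&846&1570&$6\{718\}$, $20\{600,60^2\}$, $40\{500,282,60\}$, $2\{400^2\}$, $12\{282^3\}$\\
&840&6&900&1692&$6\{840,60\}$, $6\{718,60^3\}$, $20\{600,282\}$, $4\{500,400\}$, $36\{500,282,60\}$, $4\{282^3\}$, $4\{282^2,60^5\}$\\
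&1000&9&1000&1852&$9\{1000\}$, $6\{840,60^2\}$, $6\{718,282\}$, $4\{600,400\}$, $16\{600,282,60\}$, $20\{500^2\}$, $18\{282^3,60^2\}$, $1\{60^{16}\}$\\ \hline
\end{tabular}
\end{center}

Consider a scheduler with $k+e$ machines and ratio below $1.852$. Call a machine \emph{full} in a round if it holds a job from every earlier round. If a full machine receives a second job in the current round, its load is at least the value $F$ in that job's row. In every row $F\ge1.852B$, so this never happens. Moreover, no machine receives four jobs in one round, since four times the round's smallest size is at least $2B$ in each of its rows.

Let $u_r$ be the number of machines that are not full in round $r$, so $u_1=0$. Each of the first three rounds has $k$ jobs, and at least $k-3u_r$ of them go to distinct full machines. Hence $u_{r+1}\le e+3u_r$, which gives $u_4\le13e$. In the last round, the scheduler can therefore place at most $k+e+2u_4\le k+27e$ jobs. That round has $81k/80>k+27e$ jobs, a contradiction.
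\end{proof}

\section{Lower Bound of $2$ for High-Probability Guarantees}

We finally show that the ordinal slack in Corollary~\ref{cor:upper} cannot be removed. At $k=n$, every ratio below $2$ fails with a probability that does not vanish as $n$ grows. With identical costs, in contrast, ratio $1.9201$ is attainable with certainty for large $n$.

\begin{theorem}\label{thm:two}
Let $0<\eps<1$ and $k=n\ge4/\eps$. For every randomized online algorithm, there is an input with at most $2n$ chores on which the ratio is at least $2/(1+\eps)$ with probability at least $\eps/16$. Consequently, the infimum of the constant ratios attainable with probability $1-o(1)$ is exactly $2$.
\end{theorem}
\begin{proof}
Choose a uniformly random set $A$ of $\lfloor\eps n/4\rfloor\ge\eps n/8$ agents and, independently, a uniformly random $t\in\{1,\dots,n\}$. The input has three parts.
\begin{itemize}
\item A chore $b_0$ costs $1$ to every agent.
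\item For $j=1,\dots,t$, chore $b_j$ costs $\eps$ to the agents in $A$ and $\eps^{-j}$ to the others.
\item Each of $n-1$ final chores costs $1$ to the agents in $A$ and $\eps^{-t}$ to the others.
\end{itemize}
Every agent sees exactly $n$ chores of maximum cost, which we call \emph{heavy} for her. They are the final chores together with $b_0$ if she is in $A$, and together with $b_t$ otherwise. There are at most $n$ other chores, each costing her at most $\eps$ times a heavy one. Her \MMS\ value is therefore at most $1+\eps$ times the cost of a heavy chore.

Fix the random choices of the algorithm. The recipient of $b_0$ does not depend on $A$, so she belongs to $A$ with probability at least $\eps/8$. Fix such a set $A$, and suppose that the ratio is below $2/(1+\eps)$ for some $t$.

No agent then receives two chores that are heavy for her. So each agent other than the recipient of $b_0$ receives exactly one final chore. This includes every agent outside $A$, and hence $b_t$ goes to an agent in $A$. That agent holds fewer than $2/\eps$ of the chores $b_1,\dots,b_t$.

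The decisions on $b_1,\dots,b_t$ are the same as in the run with $t=n$. Thus, in that run, $b_t$ is among the first $2/\eps$ chores of the second part received by some agent of $A$. At most $2|A|/\eps\le n/2$ values of $t$ have this property. The algorithm therefore fails with probability at least $\eps/16$ on the random input, and hence on some fixed input. The last claim follows from this bound and Corollary~\ref{cor:upper}.
\end{proof}

\end{document}
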